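\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\title{Co-$Z_{2^s}$-Linear Perfect Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every $s\ge2$, every Gray-like map, and every length $2^k\ge2^{s+3}$, we classify the co-$Z_{2^s}$-linear extended perfect codes up to equivalence. For the standard map, the number of classes is $\lfloor(k+1)/2\rfloor$ if $s=2$, an explicit sum of partition numbers if $s=3$, and $2^{(s-3)2^{k-s+1}+O(k^2)}$ if $s\ge4$. For every odd prime $p$, the same equivalence criterion holds for the $p$-ary perfect codes that come from additive codes with a noncyclic group of syndromes.
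\end{abstract}

Krotov \cite{K00} proved that the $Z_4$-linear extended perfect codes of length $2^k\ge16$ form exactly $\lfloor(k+1)/2\rfloor$ equivalence classes, which are separated by the rank. The mixed alphabet $Z_2Z_4$ was treated in \cite{BR,BPR}. Later, Krotov \cite{K17} showed that an (extended) perfect code of length greater than $16$ has at most one $Z_2Z_4$ structure.

For larger rings, the counterpart of $Z_4$-linearity suited to perfect codes is co-$Z_{2^s}$-linearity, introduced in \cite{K07}. That paper describes the underlying codes over $Z_{2^s}$ up to monomial equivalence. It leaves open which of the binary images are equivalent, what their ranks and kernels are, and whether they are transitive or propelinear. Shi, Wu, and Krotov \cite{SWK} extended the construction to all primes $p$ and to mixed alphabets $Z_pZ_{p^2}\ldots Z_{p^s}$, and posed the classification of the resulting $p$-ary perfect codes as an open problem. The formally dual $Z_{p^s}$-linear Hadamard codes have recently been classified by Bhunia \cite{Bh}. Here we deal with the perfect codes.

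In \S\,\ref{s:2} we present the known construction in terms of an abelian group $\Gamma$ of syndromes. In \S\,\ref{s:3} we show that the code determines $\Gamma$ and the syndrome of every word, provided that $|\Gamma|$ is not too close to the exponent of $\Gamma$. This gives a necessary and sufficient condition for equivalence, and also the rank. The restriction on $\Gamma$ is best possible for extended perfect codes and for every odd $p$. For groups of exponent $4$ we recover the uniqueness theorem of \cite{K17}, in its exact range. The idea of comparing two structures on sets of coordinates that are independent for both comes from that paper.

In \S\,\ref{s:4} we count the co-$Z_{2^s}$-linear codes (Theorem~\ref{t:count}); the case $s=2$ is the theorem of \cite{K00}. For $s\ge3$, monomially equivalent codes over $Z_{2^s}$ can have nonequivalent binary images. As a result, for the standard map and $s\ge4$, the number of classes is exponential in the length. In \S\,\ref{s:5} we compute the kernel for the standard map, and prove that for $s\ge3$ no co-$Z_{2^s}$-linear extended perfect code of length at least $2^{s+4}$ is transitive.

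We do not classify the codes whose groups violate the restriction. In particular, for $s\ge3$ the lengths below $2^{s+3}$ are not covered, except that we still recover $\Gamma$ at length $2^{s+2}$.

\section{Concepts and notation}\label{s:1}

Let $p$ be a prime and $F=Z_p$. Two words of $F^N$ are \emph{neighbours} if they differ in exactly one coordinate. An \emph{isometry} of $F^N$ permutes the coordinates and the symbols in each coordinate. Two codes are \emph{equivalent} if some isometry maps one onto the other. The \emph{rank} of a code $C$ is the dimension of its linear span, and its \emph{kernel} is $\{y: y+C=C\}$. The code is \emph{transitive} if its stabilizer $\Aut C$ in the isometry group is transitive on $C$. Propelinear codes are transitive by definition.

A code is \emph{perfect} if every ball of radius $1$ contains exactly one codeword. A binary code is \emph{extended perfect} if its words have the same parity and every word of the other parity has exactly one neighbour in it. We treat the two cases together, putting
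\[
\begin{array}{lll}
w=3,& D=((p-1)N+1)/p &\mbox{in the \emph{perfect case}},\\
w=4,& D=N/2 &\mbox{in the \emph{extended case}}.
\end{array}
\]
The following facts are well known; (a) goes back to Delsarte \cite{Del}.

\begin{proposition}\label{p:basic}
Let $C\subset F^N$ be perfect or extended perfect.\\
{\rm a)} Every word on fewer than $D$ coordinates extends to a codeword.\\
{\rm b)} Any two codewords are joined by a chain of codewords in which consecutive words are at distance $w$.\\
{\rm c)} In the extended case with $N\ge4$, the code is closed under complementation.
\end{proposition}

\begin{proof}
Let $f$ be the indicator function of $C$ and $L$ the adjacency operator. Either $(L+I)f=1$, or $Lf$ is the indicator of a parity class. A character of weight $i$ has eigenvalue $(p-1)N-pi$. So $f$ is a combination of characters of weights $0$, $D$ and, in the extended case, $N$. If we sum $f$ over the words with prescribed values in fewer than $D$ coordinates, only the trivial character contributes. This gives (a). In (c), $N$ is a power of two, so all three weights are even.

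For (b), let $x\ne y$ be codewords. Change $x$ to agree with $y$ in $w-1$ more coordinates. The result has a neighbour in $C$, which is at distance $w$ from $x$ and is closer to $y$ than $x$ is.
\end{proof}

A \emph{labelling} of $Z_{p^j}$ is a map $h:F^{p^{j-1}}\to Z_{p^j}$ such that
\begin{itemize}
\item $h(0)=0$ and $h(x)\equiv\sum_i x_i\pmod p$;
\item for every $x$, as $y$ runs over the neighbours of $x$, the difference $h(y)-h(x)$ runs once over the units of $Z_{p^j}$.
\end{itemize}
All fibres of $h$ have the same size, because adjacency matches $h^{-1}(a)$ with $h^{-1}(a+1)$. Every element of $Z_{p^j}$ is a unit or a sum of two units, so it is the label of a word of weight at most $2$.

For $p=2$, the labellings are the numbered partitions into extended perfect codes used in \cite{K07}. The coset partitions of \cite{SWK} are also labellings. The \emph{standard} labelling has its coordinates indexed by $v\in F^{j-1}$, and the base-$p$ digits of $h(x)$ are
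\[
a_0=\sum_v x_v,\qquad a_i=\sum_v v_ix_v\quad(1\le i<j),
\]
the sums being taken in $F$. For $Z_4$ it is the inverse of the Gray map.

Fix one labelling for each $j$, and denote all of them by $h$. For a subgroup $\mathcal C$ of $Z_{p^{j_1}}\times\dots\times Z_{p^{j_\ell}}$, the Gray-like map of \cite{K07,SWK} gives the code
\[
\Phi(\mathcal C)=\{(x_1,\dots,x_\ell): (h(x_1),\dots,h(x_\ell))\in\mathcal C\}.
\]
If $p=2$ and all $j_i$ equal $s\ge2$, then $\Phi(\mathcal C)$, with its coordinates in any order, is called \emph{co-$Z_{2^s}$-linear}. For $s=2$ this means $Z_4$-linear.

\section{A construction of perfect codes from abelian groups}\label{s:2}

Let $\Gamma$ be a nontrivial finite abelian $p$-group. In the perfect case put $T=\Gamma\setminus\{0\}$. In the extended case let $p=2$ and let $T$ be the complement of a subgroup of index $2$; the elements of $T$ are then called \emph{odd}, and the others \emph{even}. In both cases $T$ generates $\Gamma$.

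Let $M\subset T$ contain exactly one generator of each subgroup $\langle t\rangle$, $t\in T$. To an element $t\in M$ of order $p^j$ we assign a \emph{block} of $p^{j-1}$ coordinates. The total length is $N=|T|/(p-1)$. Writing $x_t$ for the restriction of $x\in F^N$ to the block of $t$, define
\[
\sigma(x)=\sum_{t\in M}h(x_t)\,t,\qquad C(M,\gamma)=\sigma^{-1}(\gamma)\quad(\gamma\in\Gamma).
\]
The next theorem is essentially contained in \cite{K07,SWK}.

\begin{theorem}\label{t:constr}
Every code $C(M,\gamma)$ is perfect in the perfect case and extended perfect in the extended case.
\end{theorem}

\begin{proof}
Each element of $T$ is uniquely $ut$, where $t\in M$ and $u$ is a unit modulo the order of $t$. Hence $\sigma(y)-\sigma(x)$ runs once over $T$ as $y$ runs over the neighbours of $x$. This settles the perfect case. In the extended case, note also that $\sigma(x)$ is odd exactly when $x$ has odd weight.
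\end{proof}

Write the exponent of $\Gamma$ as $pm$, and put $n=|\Gamma|/(pm)$. Every block has at most $m$ coordinates, and
\[
D=nm\ \mbox{ in the perfect case},\qquad D=nm/2\ \mbox{ in the extended case}.
\]
We call $\Gamma$ \emph{large} if
\begin{itemize}
\item $n\ge16$, in the extended case;
\item $n\ge8$, in the perfect case with $p=2$;
\item $n\ge p$, that is, $\Gamma$ is noncyclic, if $p$ is odd.
\end{itemize}

Our main example is the extended case with
\begin{equation}\label{e:pure}
\Gamma=Z_{2^s}\times G,\quad 2^sG=0,\quad M=\{c_g(1,g):g\in G\},
\end{equation}
where the $c_g$ are units of $Z_{2^s}$ and the odd elements are those with odd first coordinate. Here there are $n=|G|$ blocks of size $m=2^{s-1}$, and $C(M,0)$ is co-$Z_{2^s}$-linear. For $s=2$, $G=Z_4^{r_1}\times Z_2^{r_2}$, and $c_g=1$, it is the code $C^{r_1,r_2}$ of \cite{K00}.

\section{Equivalence of the constructed codes}\label{s:3}

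Fix $C=C(M,\gamma)$. Let $\tau$ be a map from $F^N$ to an abelian group. We say that $\tau$ is \emph{separable} over a partition of the coordinates into \emph{parts} if it is a sum of functions, each depending on one part. We say that $\tau$ \emph{factors} if $\tau=\alpha\circ\sigma+\mathrm{const}$ for some homomorphism $\alpha$.

For a set $X$ of coordinates, let $X^*$ be the union of all blocks and all parts that meet $X$. Call $X$ \emph{free} if every word on $X$ extends to a word in each fibre of $\sigma$. By Theorem~\ref{t:constr} and Proposition~\ref{p:basic}(a), $X$ is free if $|X|<D$. It is also free if the elements of $M$ whose blocks miss $X$ generate $\Gamma$.

\begin{proposition}\label{p:transfer}
Let $\tau$ be separable and constant on $C$.\\
{\rm a)} If $x$ and $y$ differ only in $X$, $\sigma(x)=\sigma(y)$, and $X^*$ is free, then $\tau(x)=\tau(y)$.\\
{\rm b)} If $\tau$ is constant on every fibre of $\sigma$, and $\{i\}^*$ is free for every coordinate $i$, then $\tau$ factors.
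\end{proposition}

\begin{proof}
Let $x$ and $y$ differ only in $X$. If we change both words outside $X^*$ in the same way, then neither $\sigma(y)-\sigma(x)$ nor $\tau(y)-\tau(x)$ changes.

a) Choose the change so that $x$ becomes a codeword. Then $y$ becomes a codeword too, so the second difference is zero.

b) Write $\tau=\psi\circ\sigma$. Given $t\in T$, take neighbours $x,y$ with $\sigma(y)-\sigma(x)=t$, and let $i$ be the coordinate where they differ. A change outside $\{i\}^*$ gives $\sigma(x)$ any value $\delta\in\Gamma$. Hence $\psi(\delta+t)-\psi(\delta)$ does not depend on $\delta$. Since $T$ generates $\Gamma$, the map $\psi-\psi(0)$ is a homomorphism.
\end{proof}

\begin{proposition}\label{p:factor}
A separable map $\tau$ that is constant on $C$ factors under either of the following conditions.\\
{\rm a)} $X^*$ is free whenever $|X|\le w$.\\
{\rm b)} There is a union $R$ of blocks, whose elements of $M$ generate $\Gamma$, such that $(R\cup B)^*$ is free for every block $B$.
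\end{proposition}

\begin{proof}
In both cases every $\{i\}^*$ is free. By Proposition~\ref{p:transfer}, it suffices to join any two words $x,y$ of a fibre of $\sigma$ by a chain in that fibre, each step of which changes only a set $X$ with $X^*$ free. For (a), apply Proposition~\ref{p:basic}(b) to the fibre. For (b), replace the blocks of $x$ outside $R$ by those of $y$, one at a time, each time restoring the value of $\sigma$ by a change in $R$. A last change in $R$ gives $y$.
\end{proof}

\begin{proposition}\label{p:single}
Suppose that $\Gamma$ is large and $\Gamma\ne Z_3^2$, or that \eqref{e:pure} holds with $G=Z_8$ or $G=Z_4\times Z_2$. Then every map that is separable over single coordinates and constant on $C$ factors.
\end{proposition}

\begin{proof}
Here $X^*$ is the union of the blocks meeting $X$. If $\Gamma$ is large, then $wm<D$ and Proposition~\ref{p:factor}(a) applies, unless $p=n=3$. In that case $\Gamma=Z_{3m}\times Z_3$ with $m\ge3$. Let $R$ consist of the blocks of $\langle(1,0)\rangle$ and $\langle(0,1)\rangle$. Then $|R\cup B|\le2m+1<D$, and Proposition~\ref{p:factor}(b) applies.

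Now let $G=Z_8$ or $Z_4\times Z_2$. The blocks are indexed by $G$, and a set of them generates $\Gamma$ unless its indices lie in a coset of a proper subgroup of $G$. Let $R$ consist of the blocks indexed by $0,g_1,g_2$, where $g_1,g_2$ generate $G$. At least four blocks miss $R\cup B$. If they did not generate $\Gamma$, their indices would fill a coset of a subgroup of index $2$. Then $0,g_1,g_2$ would lie in the other coset, which is impossible. So $R\cup B$ is free.
\end{proof}

\begin{corollary}\label{c:rank}
Let $d=\dim\Gamma/p\Gamma$. Then $\rank C(M,0)\le N-d$, with equality under the hypotheses of Proposition~\ref{p:single}.
\end{corollary}

\begin{proof}
For $\alpha\in\Hom(\Gamma,F)$, the map $\alpha\circ\sigma$ is a linear form, since $h(x)\equiv\sum x_i\pmod p$. These $p^d$ forms are distinct and vanish on the code. By Proposition~\ref{p:single}, no other linear form does.
\end{proof}

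Let $C'=C(M',\gamma')$ be a second code of the same length, in the same case. Its data are $\Gamma',T',\sigma',m',n'$, and its labellings $h'$ may differ from $h$. Note that $|\Gamma'|=|\Gamma|$.

\begin{theorem}\label{t:rigid}
Let $\Gamma$ and $\Gamma'$ be large, and let an isometry $\varphi$ map $C$ onto $C'$. Then there is an isomorphism $\alpha:\Gamma\to\Gamma'$ such that
\begin{equation}\label{e:rigid}
\sigma'(\varphi(x))-\gamma'=\alpha(\sigma(x)-\gamma)\qquad\mbox{for all }x\in F^N.
\end{equation}
\end{theorem}

\begin{proof}
The map $\tau=\sigma'\circ\varphi$ is constant on $C$. It is separable, the parts being the preimages of the blocks of $C'$. It suffices to show that $\tau$ factors: since $\tau$ is onto and $|\Gamma|=|\Gamma'|$, the homomorphism will be an isomorphism.

\emph{The main case.} In the extended case we have $m,m'\le D/8$. In the perfect case with $n,n'\ge6$ we have $m,m'\le D/6$. In both, $|X|\le w$ implies
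\[
|X^*|\le w(m+m'-1)<D,
\]
and $\tau$ factors by Proposition~\ref{p:factor}(a).

\emph{The remaining groups.} By symmetry we may now assume that $n=p\in\{3,5\}$. Then $\Gamma=Z_{pm}\times Z_p$ and $D=pm$. If $\Gamma=Z_3^2$, then $\Gamma'=Z_3^2$ as well. Every permutation of $Z_3$ is affine, so $\sigma$ and $\tau$ are affine maps with a common fibre, and $\tau$ factors. Assume $\Gamma\ne Z_3^2$.

The map $\tau\bmod p\Gamma'$ is separable over single coordinates, because $h'(x)\equiv\sum x_i\pmod p$. By Proposition~\ref{p:single}, it factors through a homomorphism of $\Gamma$ onto $\Gamma'/p\Gamma'$. Since $\Gamma'$ is noncyclic, this induces an isomorphism $\Gamma/p\Gamma\to\Gamma'/p\Gamma'$.

Put $\Gamma_0=p\Gamma$. Let $\Gamma_1,\dots,\Gamma_{p+1}$ be the subgroups of index $p$, where $\Gamma_1=\langle(1,0)\rangle$ and $\Gamma_{p+1}=pZ_{pm}\times Z_p$. Let $X_j$ be the union of the blocks of those $t$ for which $\langle t\rangle+p\Gamma=\Gamma_j$. Then $|X_j|=m$ for $j\ge1$, and $|X_0|=(m-1)/(p-1)<m$. The set $X_j$ containing a given coordinate is determined by the effect of that coordinate on $\sigma\bmod p\Gamma$, and hence by its effect on $\tau\bmod p\Gamma'$. So every $X_j$ is also a union of parts.

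The set $X_1$ is a single block. The block of $\langle(0,1)\rangle$ is a single coordinate $z\in X_{p+1}$; let $Y$ be the part containing $z$. Put $R=X_1\cup\{z\}$. For a block $B\subset X_j$ we have $(R\cup B)^*\subset X_1\cup Y\cup X_j$. This set has fewer than $D$ elements unless $p=3$ and $Y=X_4$. By Proposition~\ref{p:factor}(b), it remains to exclude that possibility.

\emph{For $p=3$, the set $X_4$ is not a part.} Write $\sigma=\sum_{j=0}^4\sigma_j$ and $\tau=\sum_{j=0}^4\tau_j$, where $\sigma_j$ and $\tau_j$ depend only on $X_j$. The image of $\sigma_j$ is $\Gamma_j$. For $j=1,2,3$, the set $X_0\cup X_j=(X_0\cup X_j)^*$ is free. By Proposition~\ref{p:transfer}(a), if a change in $X_0$ and a change in $X_j$ add the same element of $3\Gamma$ to $\sigma$, then they add the same element to $\tau$. Hence there is a function $f:3\Gamma\to\Gamma'$ such that, for $0\le j\le3$,
\begin{equation}\label{e:f}
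\tau_j(y)-\tau_j(x)=f(\sigma_j(y)-\sigma_j(x))\quad\mbox{whenever }\sigma_j(y)-\sigma_j(x)\in3\Gamma.
\end{equation}
Composing two changes in $X_0$ shows that $f$ is a homomorphism.

Take neighbouring words $a,b$ on $X_4$, and put $t=\sigma_4(b)-\sigma_4(a)$ and $t'=\tau_4(b)-\tau_4(a)$. Since $X_1\cup X_4$ is free, there are codewords $x^1,x^2,x^3$, equal to $a$ on $X_4$, on which $\sigma_1$ takes values in all three cosets of $3\Gamma$ in $\Gamma_1$. The same then holds for $\sigma_2$ and $\sigma_3$, because $\Gamma_1,\Gamma_2,\Gamma_3$ give distinct lines of the plane $\Gamma/3\Gamma$. Choose codewords $y^1,y^2,y^3$ in the same way for $b$. For each $j\le3$, we can match the $x^i$ with the $y^i$ according to the coset of $\sigma_j$, and \eqref{e:f} gives
\[
\sum_i\bigl(\tau_j(y^i)-\tau_j(x^i)\bigr)=f\Bigl(\sum_i\bigl(\sigma_j(y^i)-\sigma_j(x^i)\bigr)\Bigr).
\]
Sum over $j\le3$. As $\sigma$ and $\tau$ are constant on $C$, we get $3t'=f(3t)$. The group $\Gamma_4$ has exponent $m\ge3$, so $mt'=f(mt)=0$. But if $X_4$ were a part, it would correspond to a block of size $m$, and $t'$ would have order $3m$.
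\end{proof}

\begin{theorem}\label{t:crit}
Suppose that we are given
\begin{itemize}
\item[\rm(i)] an isomorphism $\alpha:\Gamma\to\Gamma'$ with $\alpha(T)=T'$; for $t\in M$ write $\alpha(t)=u_tt'$, where $t'\in M'$ and $u_t$ is a unit;
\item[\rm(ii)] for each $t\in M$, an isometry $\varphi_t$ from the block of $t$ to the block of $t'$ and a constant $b_t$ such that $h'\circ\varphi_t=u_th+b_t$ and
\[
\gamma'=\alpha(\gamma)+\sum_{t\in M}b_tt'.
\]
\end{itemize}
Then the isometry composed of the $\varphi_t$ maps $C$ onto $C'$. If $\Gamma$ and $\Gamma'$ are large, then every isometry that maps $C$ onto $C'$ is of this form.
\end{theorem}

\begin{proof}
Conditions (i) and (ii) give \eqref{e:rigid} by substitution. Conversely, let $\varphi$ satisfy \eqref{e:rigid}. A change of one coordinate in the block of $t$ adds a generator of $\langle t\rangle$ to $\sigma$, and hence a generator of $\langle\alpha(t)\rangle$ to $\sigma'\circ\varphi$. So $\alpha(T)=T'$, and $\varphi$ maps the block of $t$ onto the block of $t'$ by some isometry $\varphi_t$. Now \eqref{e:rigid} reads
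\[
\sum_{t\in M}\bigl(h'(\varphi_t(x_t))-u_th(x_t)\bigr)t'=\gamma'-\alpha(\gamma).
\]
Varying one block at a time shows that each coefficient is a constant $b_t$.
\end{proof}

In particular, codes with nonisomorphic large groups are never equivalent, whatever the labellings are.

\begin{remark}
In the extended case, the bound $n\ge16$ in Theorem~\ref{t:rigid} cannot be lowered for any $s$. Take \eqref{e:pure} with $G=Z_2^3$ and $c_g=1$. For $s=2$, the code $C(M,0)$ is the linear code of length $16$ \cite{K00}, which also arises from $\Gamma'=Z_2^5$.

For $s\ge3$, keep $M$, and let $h'=h$ on even-weight words and $h'=h+m/2$ on odd-weight words. If $\sigma(x)=0$ or $\sigma'(x)=0$, then the parities of the blocks of $x$ form a word of the extended Hamming code of length $8$. Its weight is divisible by $4$, so $\sigma(x)=\sigma'(x)$. Thus the two codes coincide. However, $\sigma'=\alpha\circ\sigma$ would require both $\alpha(1,0)=(1+m/2,0)$ and $\alpha(2,0)=(2,0)$, which is impossible.

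For odd $p$, cyclic groups must be excluded. If $\Gamma=Z_{p^j}$ with $j\ge2$, then interchanging the labels $1$ and $1+p$ in the largest block preserves $C(M,0)$. The new map $\sigma'$ is not a multiple of $\sigma$.
\end{remark}

\section{The nonexistence of other codes and the number of classes}\label{s:4}

The following description is known for co-$Z_{2^s}$-linear codes \cite{K07} and for perfect codes \cite{SWK}. We give a short proof in our notation.

\begin{theorem}\label{t:complete}
If $\Phi(\mathcal C)$ is perfect or extended perfect, then it is one of the codes $C(M,0)$. If it is a co-$Z_{2^s}$-linear extended perfect code, then $\Gamma$ and $M$ have the form \eqref{e:pure}.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the quotient of $Z_{p^{j_1}}\times\dots\times Z_{p^{j_\ell}}$ by $\mathcal C$, and let $t_i$ be the image of the $i$th unit vector. The code is the zero set of $\sum h(x_i)t_i$. Since the fibres of a labelling have equal size, $|\Gamma|=p^N/|\Phi(\mathcal C)|$. This is $(p-1)N+1$ in the perfect case and $2N$ in the extended case. In the extended case all codewords have even weight, so parity is well defined on $\Gamma$, and every $t_i$ is odd.

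The code has no words of weight $1$ or $2$. Therefore $t_i$ has order $p^{j_i}$, and the $(p-1)N$ elements $ut_i$, with $u$ a unit of $Z_{p^{j_i}}$, are distinct. They exhaust $T$, so we can take $M=\{t_1,\dots,t_\ell\}$.

In the co-$Z_{2^s}$-linear case, $2^s\Gamma=0$ and every odd element has order $2^s$. Decompose $\Gamma$ into cyclic factors, and send their even generators to $0$ and their odd generators to $1$. This is a homomorphism onto $Z_{2^s}$ that preserves parity. It splits, and its kernel is the required group $G$.
\end{proof}

From now on we assume \eqref{e:pure} and fix one labelling $h$ of $Z_{2^s}$. Let $A$ be the group of those maps $a\mapsto ua+b$, written $(u,b)$, for which $h\circ\varphi=uh+b$ holds with some isometry $\varphi$ of $F^m$. Let $U_h$ be the group of units $u$ that occur in $A$, and let $\iota$ be its index in the group of all units. Denote by $\Aut_0\Gamma$ the group of automorphisms of $\Gamma$ that preserve parity.

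\begin{proposition}\label{p:A}
For the standard labelling, $A=A^+\cup\rho A^+$, where $\rho(a)=-1-a$ and
\[
A^+=\{(u,b):u\equiv1\!\!\pmod{2^{s-1}},\ \ b\equiv0\!\!\pmod{2^{s-2}}\}.
\]
In particular, $\iota=2^{s-3}$ for $s\ge3$.
\end{proposition}

\begin{proof}
The digit vector $(a_0,\dots,a_{s-1})$ of $h(x)$ is a surjective linear function of $x$, with columns $(1,v)$. Binary isometries are affine, so every element of $A$ acts on the digits as an affine map over $Z_2$. Conversely, if $(u,b)$ acts affinely on the digits, then its linear part preserves $a_0$ and hence permutes the columns. So $(u,b)\in A$.

The map $\rho$ complements all digits. The map $(1+\varepsilon2^{s-1},\,\delta2^{s-2}+\eta2^{s-1})$, with $\varepsilon,\delta,\eta\in\{0,1\}$, adds $\delta$ to $a_{s-2}$ and adds
\begin{equation}\label{e:top}
\varepsilon a_0+\delta a_{s-2}+\eta
\end{equation}
to $a_{s-1}$. Thus $A$ contains $A^+$ and $\rho$.

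We show by induction on $s$ that every $(u,b)\in A$ with $u\equiv1\pmod4$ lies in $A^+$. This is trivial for $s=2$. For $s\ge3$, reduction modulo $2^{s-1}$ gives $u\equiv1\pmod{2^{s-2}}$ and $b\equiv0\pmod{2^{s-3}}$. After composing with an element of $A^+$, the map becomes
\[
a\mapsto a+\varepsilon2^{s-2}a+\delta2^{s-3},\qquad\varepsilon,\delta\in\{0,1\},
\]
where $\varepsilon=0$ if $s=3$. The top digit of the result is
\[
a_{s-1}+\varepsilon a_1+\varepsilon a_0a_{s-2}+\delta a_{s-3}a_{s-2}+\varepsilon\delta a_0a_{s-3}.
\]
It is affine only for $\varepsilon=\delta=0$.
\end{proof}

For two systems $M,M'$ in the same group, write $M\approx M'$ if there are $(u_t,b_t)\in A$, $t\in M$, such that the elements $t'=u_t^{-1}t$ form $M'$ and $\sum b_tt'=0$. This is the condition of Theorem~\ref{t:crit} with $\alpha=\mathrm{id}$ and $\gamma=\gamma'=0$. It is an equivalence relation, and $\Aut_0\Gamma$ acts on the set $\Omega_G$ of its classes. Let $P_s(r)$ be the number of partitions of $r$ into parts not exceeding $s$. It equals the number of abelian groups $G$ of order $2^r$ with $2^sG=0$.

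\begin{theorem}\label{t:count}
Let $s\ge2$ and $r=k-s+1$. Let $\nu$ be the number of nonequivalent co-$Z_{2^s}$-linear extended perfect codes of length $2^k$ for the labelling $h$.\\
{\rm a)} If $r\ge3$, then codes with nonisomorphic groups $G$ are nonequivalent, and so $\nu\ge P_s(r)$. For $s=2$ we have $\nu=P_2(k-1)=\lfloor(k+1)/2\rfloor$.\\
{\rm b)} If $r\ge4$, then $\nu$ is the total number of orbits of $\Aut_0\Gamma$ on $\Omega_G$, summed over the $P_s(r)$ groups $G$. Moreover,
\[
2^{-(k+1)^2}\,\iota^{2^r}\le\nu\le2^{2k+1}\,\iota^{2^r}.
\]
{\rm c)} If $h$ is standard, $s\ge4$, and $r\ge4$, then $\log_2\nu=(s-3)2^r+O(k^2)$, with an absolute implied constant.\\
{\rm d)} If $h$ is standard, $s=3$, and $k\ge6$, then
\[
\nu=2P_3(k-2)+P_3(k-3)+P_3(k-4)+P_3(k-5).
\]
For the lengths $64,128,256,512$ this gives $14,19,26,32$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:complete}, we are counting the codes $C(M,0)$ given by \eqref{e:pure} with $|G|=2^r$.

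a) For $r\ge4$, the group $\Gamma$, and hence $G$, is an invariant by Theorem~\ref{t:rigid}. For $r=3$, Corollary~\ref{c:rank} shows that the rank is $N-2$ for $G=Z_8$, is $N-3$ for $G=Z_4\times Z_2$, and is at most $N-4$ for $G=Z_2^3$. If $s=2$, then the eight isometries of the square induce all eight maps $(u,b)$. So all systems $M$ with the same $G$ give equivalent codes.

b) By Theorem~\ref{t:crit}, $C(M,0)$ and $C(M',0)$ are equivalent if and only if $\alpha(M)\approx M'$ for some $\alpha\in\Aut_0\Gamma$. This proves the first claim.

For each $G$ there are $\iota^{2^r}$ different sets $U_hM$. Equivalence of the codes implies $\alpha(U_hM)=U_hM'$ for some $\alpha$, and $|\Aut\Gamma|\le|\Gamma|^{k+1}=2^{(k+1)^2}$. This gives the lower bound. If $U_hM=U_hM'$, then $C(M,0)$ is equivalent to one of the $2^{k+1}$ codes $C(M',\gamma')$. Since $P_s(r)\le2^k$, the upper bound follows.

c) Combine (b) with Proposition~\ref{p:A}.

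d) Here $A$ consists of the maps with $u\equiv1\pmod4$ and $b$ even, and the maps with $u\equiv3\pmod4$ and $b$ odd. By Theorem~\ref{t:crit}, $C(M,\gamma)$ and $C(M',\gamma')$ are equivalent if and only if, for some $\alpha\in\Aut_0\Gamma$,
\begin{equation}\label{e:Z8}
\gamma'\equiv\alpha\Bigl(\gamma+\sum_{t:\ u_t\equiv3\ (\mathrm{mod}\ 4)}t\Bigr)\pmod{2\Gamma}.
\end{equation}
Put $M_0=\{(1,g):g\in G\}$. Taking $\alpha=\mathrm{id}$, we see that $C(M,0)$ is equivalent to $C(M_0,\gamma)$, where $\gamma$ is the sum of the $(1,g)$ with $c_g\equiv3\pmod4$. Every class of $\Gamma/2\Gamma$ arises in this way.

Now let $M=M'=M_0$. Then $u_{(1,g)}$ is the first coordinate of $\alpha(1,g)$, which is an affine function of $g$. So the set $S$ of those $g$ for which it is $3$ modulo $4$ is empty or is a coset of a subgroup of index at most $2$. In the second case $|S|\ge8$, and the elements $(1,g)$, $g\in S$, cover an affine subspace of $\Gamma/2\Gamma$ uniformly. Either this subspace has at least four points, and so has sum zero, or each of its points is covered an even number of times. Thus the sum in \eqref{e:Z8} lies in $2\Gamma$. Consequently, the classes of codes with group $G$ correspond to the orbits of $\Aut_0\Gamma$ on $\Gamma/2\Gamma$.

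Zero is one orbit. The odd classes form another, since $(1,0)$ can be sent to any odd element while $G$ is fixed pointwise. Write $G=\bigoplus\langle g_i\rangle$. A nonzero even class is represented by $\sum_{i\in I}g_i$ with $I\neq\emptyset$. The least order of an element in this class is the largest order of a $g_i$ with $i\in I$. Replacing such a $g_i$ by the sum gives another basis of $G$. Hence this order is a complete invariant of the orbit.

So the number of orbits is $2$ plus the number of distinct parts in the partition describing $G$. Exactly $P_3(r-j)$ of our partitions contain the part $j$, for $j=1,2,3$. As $r=k-2$, the formula follows.
\end{proof}

\section{Kernels and transitivity}\label{s:5}

Theorem~\ref{t:crit} describes all automorphisms of the codes. We draw two consequences for $C=C(M,0)$, with $M$ as in \eqref{e:pure} and $n=2^r$.

\begin{proposition}
Let $h$ be standard, $s\ge3$, and $n\ge16$. Then the kernel of $C$ has dimension
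\[
N-(s-1)n-\log_2|m\Gamma|+e,
\]
where $e=1$ if $\sum_{t\in M}t\in m\Gamma$, and $e=0$ otherwise.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{t:crit} to the translation by a word $y$ of the kernel. Here $t'=t$ and $b_t=h(y_t)$, and the map $(u_t,b_t)$ adds a constant vector to the digits. By Proposition~\ref{p:A} and \eqref{e:top}, the only such elements of $A$ are $(1,0)$, $(1,m)$, $(-1,-1)$, and $(-1,m-1)$. So $\alpha(1,g)=\pm(1,g)$ for all $g$. The first coordinates of these elements form a coset of a subgroup of $Z_{2^s}$, and $\{1,-1\}$ is not such a coset. Hence $\alpha=\pm\mathrm{id}$.

It follows that the kernel consists of the codewords with all labels in $\{0,m\}$ and the codewords with all labels in $\{-1,m-1\}$. There are $2^{(m-s)n}\,2^n/|m\Gamma|$ of the first kind. Those of the second kind exist exactly when $e=1$, and then they are equally many.
\end{proof}

\begin{theorem}
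Let $s\ge3$, and let $h$ be any labelling. No co-$Z_{2^s}$-linear extended perfect code of length at least $2^{s+4}$ is transitive. In particular, no such code is propelinear.
\end{theorem}

\begin{proof}
First we show that $(1,1)\notin A$. An isometry $\varphi$ of $F^m$ with $h\circ\varphi=h+1$ has order divisible by $2m$. Hence it permutes the $m$ coordinates in one cycle, and $\varphi^m$ is the complementation. Then complementation adds $m$ to every label, contrary to Proposition~\ref{p:basic}(c). So $A$ contains no translation by an odd element, and for $(u,b)\in A$ the parity of $b$ is determined by $u$.

Let $\Pi\subset Z_2^M$ be the set of the patterns $(h(x_t)\bmod2)_{t\in M}$ with $x\in C$. It is defined by $\sum\pi_tt\in2\Gamma$, so $|\Pi|=2^n/|\Gamma/2\Gamma|\ge2^{n-r-1}$. By Theorem~\ref{t:crit}, the group $\Aut C$ acts on $\Pi$, and $\varphi\mapsto\alpha$ is a homomorphism $\Aut C\to\Aut_0\Gamma$. Let $K$ be the normal subgroup of $\Aut C$ on which $\alpha$ is multiplication by a unit. An element of $K$ fixes all blocks and has the same $u_t$ for all $t$. So it either fixes all patterns or complements all of them. The number of $K$-orbits on $\Pi$ is therefore a power of two, and it is at least $2^{n-r-2}$.

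If $C$ is transitive, this number divides $|\Aut C:K|$. The latter divides $|\Aut_0\Gamma|/m$, as there are $m$ multiplications by units. An element of $\Aut_0\Gamma$ sends $(1,0)$ to any of the $mn$ odd elements. The stabilizer of $(1,0)$ consists of the maps $(a,g)\mapsto(a+l(g),\beta(g))$, where $l\in\Hom(G,2Z_{2^s})$ and $\beta\in\Aut G$. Hence $|\Aut_0\Gamma|/m$ divides $n^2|\Aut G|$.

By a theorem of Hall \cite{Hall}, $|\Aut G|$ divides $2^{d(r-d)}|\mathrm{GL}(d,2)|$, where $d=\dim G/2G$. So its $2$-part is at most $2^{r(r-1)/2}$. We obtain
\[
2^r-r-2\le2r+r(r-1)/2,
\]
which is false for $r\ge5$.
\end{proof}

\end{document}
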